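# LONG-DISTANCE PUMP DEPLETION AND SPIKE EXTINCTION IN DAMPED STIMULATED RAMAN SCATTERING

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output of a long Raman cell is obtained in closed form for every value of the phonon damping rate. The medium is initially at rest, and the smooth pump and Stokes pulses may carry any amplitude and phase modulation, provided the seed is present at the pulse front. The formula is proved with no smallness assumption on the fields or on the damping. The transmitted pump energy decays as the inverse square root of the cell length, with an explicit coefficient. Behind the front the pump intensity tends to zero uniformly, so every Raman spike eventually dies out or leaves the pulse.

PACS # 42.65.Dr

---

Stimulated Raman scattering (SRS) transfers the energy of a laser pulse to a Stokes pulse through a wave of optical phonons. Its equations can be solved when the pump is undepleted [1], and Chu and Scott [2] found that they have a Lax pair when the phonons are undamped. Neither condition holds in the experiments of Drühl, Wenzel and Carlsten [3], where a phase flip of the Stokes seed produces a short spike inside the depleted pump.

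Claude and Leon [4] computed the output of an infinitely long medium with the spectral transform, after introducing a distribution of wave number mismatches (see [5] for later developments). They accounted for damping by inserting an exponential factor in the evolution of the spectral data, a prescription justified only in the linear limit. They concluded that the spike survives over long distances. Other descriptions of the damped problem are formal expansions, either around the soliton [6] or in powers of the dephasing time [7].

Menyuk [8] argued instead that such structures are transient. Without damping, the long-distance regime was identified as self-similar by Menyuk, Levi and Winternitz [9], and derived from a Riemann–Hilbert problem by Fokas and Menyuk [10]. That is the result closest to ours. Li and Miller [11] have proved related results, with error estimates, for the Maxwell–Bloch system. These derivations rest on the Lax pair. For the damped system, Menyuk and Seidman [12] studied well-posedness and stability, but to our knowledge neither the profile nor the decay rate of the output has been established.

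We establish both here. The resulting formulae, eqs. (4) to (7) below, are useful in three respects:

1 - They concern the damped equations themselves, with no added line shape and no modelling of the damping.

2 - They show that dephasing has a nonlinear effect on the phase of the output, which the linear limit cannot reveal.

3 - They decide the fate of the spike. Decay of the pump energy would not suffice for this, since a spike may narrow at constant height.

After scaling, the system from which [4] starts is

$$\partial_zA=-QB,\qquad \partial_zB=\bar QA,\qquad \partial_tQ+\gamma Q=A\bar B.\tag{1}$$

Here $A$, $B$, $Q$ are the pump, Stokes and phonon envelopes, $z\ge0$ is the beam path, $t\in[0,T]$ is the retarded time, and $\gamma\ge0$ is the damping rate. The data are

$$Q(z,0)=0,\qquad A(0,t)=t^\beta A_1(t),\qquad B(0,t)=t^\beta B_1(t).\tag{2}$$

We assume that $\beta\ge0$, that $A_1,B_1$ are complex $C^\infty$ functions on $[0,T]$ with no common zero, and that $B_1(0)\ne0$. Phase flips, detunings and chirps are thus allowed. The total intensity $I(t)=|A|^2+|B|^2$ does not depend on $z$. We set

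$$\tau=\int_0^tI\,dt',\qquad \rho=2\sqrt{z\tau},\qquad \frac{A_1(0)}{B_1(0)}=\Lambda e^{i\chi},\qquad \nu=\frac{\ln(1+\Lambda^2)}{2\pi},\tag{3}$$

with $\Lambda\ge0$, and define

$$\begin{gathered}\mathcal A=2\sqrt{\frac{\nu I}{\rho}}\;e^{-\gamma t}\cos\varphi,\qquad \varphi=\varphi_0+\nu\int_0^t\big(1-e^{-2\gamma t'}\big)\frac{I(t')}{\tau(t')}\,dt',\\ \varphi_0=\rho-\nu\ln4\rho+\arg\Gamma(1+i\nu)-\frac\pi4 .\end{gathered}\tag{4}$$

**Theorem.** *For every $\gamma\ge0$ and all data (2), as $z\to\infty$,*

$$\int_0^T\Big|\frac{A\bar B}{\sqrt I}-e^{i\chi}\mathcal A\Big|^2dt+\int_0^T\Big||A|^2-\mathcal A^2\Big|\,dt=o(z^{-1/2}).\tag{5}$$

*For any $t_1>0$ and $\epsilon>0$ we also have, with some $c>0$ and uniformly for $t_1\le t\le T$,*

$$\int_0^te^{2\gamma t'}|A(z,t')|^2dt'=2\nu\sqrt{\tau/z}+O(z^{-1/2-c}),\tag{6}$$

$$|A(z,t)|^2=O(z^{-1/3+\epsilon}).\tag{7}$$

For $\nu>0$ the integral of $\mathcal A^2$ is of order $z^{-1/2}$, so the relative error in (5) tends to zero.

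The proof has five steps. The first treats the pulse front with the hyperbolic coordinates and normal forms used for the Klein–Gordon equation in [13]. The next three treat the rest of the pulse, where large spikes may be present. They use an identity analogous to the pseudo-conformal law [14], in the manner of a modulated energy [15]. The last identifies the phase by testing against an approximate wave, an idea related to [16]. Throughout, $c$ denotes a small positive constant which may change, and $\lesssim$ means inequality up to a constant factor.

We take $\tau\in[0,\tau_T]$ as the time variable and write $f\cdot g=\mathrm{Re}\,\bar fg$ and $f\wedge g=\mathrm{Im}\,\bar fg$. With

$$s=2A\bar B/I,\qquad U=2|A|^2/I,\qquad v=-2Q,\qquad m=e^{\gamma t},\qquad b=\gamma/I=m_\tau/m,$$

the system becomes

$$s_z=(1-U)v,\qquad U_z=s\cdot v,\qquad v_\tau=-bv-s,\qquad |s|^2=U(2-U).\tag{8}$$

Since $mv=-\int_0^\tau ms\,d\tau'$, this is an ordinary differential equation in $z$ on continuous functions of $\tau$. It keeps $\mathbf n=(s,1-U)$ on the unit sphere. The solution is therefore global, it is smooth for $\tau>0$, and $v$, $v_z$ are bounded. It satisfies

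$$(ms)_{z\tau}+ms=m(Us-U_\tau v).\tag{9}$$

The cubic part of the right-hand side will involve the algebraic identity

$$\mathcal C(f,g):=\tfrac12|f|^2f-(f\cdot g)g=\tfrac12\sum_\pm\big(|\xi_\pm|^2\xi_\pm+3\xi_\pm^2\bar\xi_\mp\big),\qquad \xi_\pm=\tfrac12(f\mp ig).\tag{10}$$

*The first step is the study of the front.* Let $\kappa=1/(2\beta+1)$. Then $t$ is a smooth function of $\tau^\kappa$, and so are $m$, $b\tau$ and the input value of $\mathbf n$. The rescaled field $\mathbf n(z/\lambda,\lambda\tau)$, $0\le\tau\le1$, solves the same problem with $m$ and the input evaluated at $\lambda\tau$. It thus depends smoothly on the parameter $\lambda^\kappa$, down to $\lambda=0$.

Evaluating it at $\tau=1$ shows that $\mathbf n$ is a smooth function of $(\rho,\tau^\kappa)$. At $\tau^\kappa=0$ it reduces to the self-similar solution $s=e^{i\chi}\sin u(\rho)$, $U=1-\cos u(\rho)$, where

$$u''+u'/\rho+\sin u=0,\qquad u(0)=2\arctan\Lambda,\qquad u'(0)=0 .$$

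The only result that we take from the integrable theory is Novokshenov's connection formula for this equation [17]:

$$u=4\sqrt{\nu/\rho}\,\cos\varphi_0+O(\rho^{-3/2}).\tag{11}$$

By the differential equation, the differentiated formula holds for $u'$ with the same error.

Use the coordinates $\rho$ and $y=\frac12\ln(z/\tau)$, so that $\tau=\rho e^{-y}/2$, and put $W=\sqrt\rho\,ms$. We claim that for some $\rho_0$ and all small $\tau_0$, in the region $\rho\ge\rho_0$, $\tau\le\tau_0$,

$$\begin{gathered}\psi_\pm:=\tfrac12(W\mp iW_\rho)=2\sqrt\nu\,e^{i\chi\pm i\varphi}+O(\rho^{-1}+e^{-cy}),\\ |W_y|+|W_{yy}|+|W_{\rho y}|\lesssim\rho^{1/6}.\end{gathered}\tag{12}$$

Let $V=(W,W_\rho,W_y/\rho)$, and let $V^0(\rho)$ be its self-similar value, which is bounded by (11). Fix $\rho_0$ so large that for $\rho\ge\rho_0$ the angle $u$ is small and $|V-V^0|\le1$ implies $|s|\le\frac12$. As long as this bound holds, continuity gives $1-U=(1-|s|^2)^{1/2}$. Eliminating $U$ and $v=s_z/(1-U)$ from (9) then yields

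$$\begin{gathered}W_{\rho\rho}-\rho^{-2}W_{yy}+W=\rho^{-1}\Phi(V,\rho^{-1},\tau^\kappa),\\ \Phi=m^{-2}\mathcal C(W,W_\rho)+O\big((1+|W_y|)/\rho\big),\end{gathered}\tag{13}$$

with $\Phi$ smooth. The self-similar solution obeys (13) with $\tau^\kappa$ replaced by $0$.

Suppose that $|V-V^0|\le\varepsilon\le1$ for $\rho_0\le\rho\le\rho_1$ and $\tau\le\tau_0$. For $\theta\le\tau_0$, let $E(\rho)$ be the $H^n(dy)$ norm of $V-V^0$ on the half-line $\tau\le\theta$. Then $E(\rho_0)\le C_n\theta^\kappa$. The boundary $\tau=\theta$ is an outgoing characteristic, so it contributes a nonpositive term to the energy estimate for (13).

The difference of the two values of $\Phi$ is a term linear in $V-V^0$, with coefficients independent of $y$, plus a smooth remainder $O(|V-V^0|^2+\tau^\kappa)$. Moser's product inequalities therefore give

$$\rho E'\le(C_*+C_n\varepsilon)E+C_n\theta^\kappa(1+E),$$

where $C_*$ *does not depend on $n$*. Set $q=C_*+1$, fix $n\ge12q+1$, and take $\varepsilon$ and $\tau_0$ small. Then $E\lesssim\theta^\kappa\rho^q$, and Sobolev's inequality gives

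$$|V-V^0|\lesssim\tau^\kappa\rho^q.\tag{14}$$

Interpolation between the $L^\infty$ and $H^n$ bounds gives $|\partial_y^lV|\lesssim\rho^{\,ql/(n-1/2)}\le\rho^{1/6}$ for $l=1,2$. This is the second line of (12).

Equation (13) now reads $W_{\rho\rho}+W=\rho^{-1}m^{-2}\mathcal C+O(\rho^{-11/6})$. By (10), the only resonant monomial in the equation for $\psi_\pm$ is $|\psi_\pm|^2\psi_\pm$. The others are removed by adding to $\psi_\pm$ a cubic polynomial divided by $\rho m^2$. The new unknowns $\hat\psi_\pm=\psi_\pm+O(1/\rho)$ satisfy

$$\partial_\rho\hat\psi_\pm=\pm i\Big(1-\frac{|\hat\psi_\pm|^2}{4\rho m^2}\Big)\hat\psi_\pm+O(\rho^{-11/6}),\qquad\text{while}\qquad \partial_\rho\varphi=1-\frac{\nu}{\rho m^2}.\tag{15}$$

Let $R=e^{\kappa y/(q+\kappa+1)}$. For $\rho\le R$, (14) gives $|V-V^0|\lesssim1/R$. Together with (11) and $\varphi-\varphi_0=O(\tau^\kappa)$, this proves (12) there. For $\rho\ge R$, (15) gives $|\hat\psi_\pm|^2=4\nu+O(R^{-5/6})$. Since $\ln\rho\lesssim y$, it then shows that $\hat\psi_\pm e^{\mp i\varphi}$ varies by $O(yR^{-5/6})$, which proves (12) in this range too.

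In both ranges $|V-V^0|\lesssim\tau^\kappa+e^{-cy}\lesssim\tau_0^{\,c}$, with constants independent of $\tau_0$ and $\rho_1$. For small $\tau_0$ this is less than $\varepsilon/2$. By continuity $\rho_1$ is arbitrary, and the claim is proved.

Put $\sigma=4\sqrt{\nu/\rho}\;e^{i\chi}\cos\varphi$ and $\delta=ms-\sigma$. At fixed $z$ we have $d\tau=\rho\,d\rho/2z$, so (12) implies

$$\int_0^{\tau_0}(|\delta|^2+U^2)\,d\tau=O(z^{-1/2-c}),\qquad \int_0^{\tau_0}U\,d\tau=O(z^{-1/2}).\tag{16}$$

*The second step is a rough bound in the rest of the pulse.* We fix $\tau_0\le\tau(t_1)$ and work from now on in the strip $\tau_0\le\tau\le\tau_T$, $z\ge1$. Constants may depend on $\tau_0$. Let $K=\partial_y=z\partial_z-\tau\partial_\tau$, and define

$$a=\tfrac12z|v|^2,\qquad p=\tau U,\qquad h=a+p,\qquad j=\sqrt{z\tau}\;s\wedge v,$$

$$G=zv_z+\tau s,\qquad k=|K\mathbf n|,\qquad h_*=4\nu m^{-2}\sqrt{\tau/z}.$$

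The quantities $h$ and $j$ play the role of the energy and angular momentum of the oscillation in $z$, and $|j|\le h$. We also put $F=Kv+v=G+(1+b\tau)v$, which vanishes for a self-similar solution. From (8),

$$(Ks)_z=(1-U)F-vKU,\qquad (KU)_z=v\cdot Ks+s\cdot F,\qquad G_\tau=-bG+(1+b\tau)s-Ks,\tag{17}$$

$$a_\tau=-2ba-zU_z,\qquad zh_z=a+z\,v\cdot G,\qquad zj_z=\tfrac12j+\sqrt{z\tau}\,s\wedge G,\tag{18}$$

$$2(p-a)=G\cdot s+U(p-2a)+r_z,\qquad r:=U-z\,s\cdot v=O(z^{1/2}h).\tag{19}$$

Since $2z\partial_z=\rho\partial_\rho+\partial_y$, (12) and the first relation in (17) give on the line $\tau=\tau_0$

$$|h-h_*|+|j|\lesssim z^{-1/2-c},\qquad |G|\lesssim z^{-2/3},\qquad |\delta_z|\lesssim z^{-3/4-c}.\tag{20}$$

For $0\le\alpha\le\frac14$ and $L\ge1$ we write

$$w=z^{-\alpha}(1+z/L)^{-6},\qquad \langle f\rangle=\int_1^\infty wf\,dz,\qquad\text{so that}\qquad \alpha w\le-zw'\le7w .$$

All constants below are independent of $L$. The crude bounds $G,h=O(z)$ and $k=O(z^2)$, the latter from (17), justify the integrations by parts. Boundary terms at $z=1$ are always $O(1)$.

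Equations (8) imply $U_\tau+\frac12\partial_z|\mathbf n_\tau|^2=-b\,\mathbf n_z\cdot\mathbf n_\tau$ and $|\mathbf n_z|\le|v|$. Taking $\alpha=\frac14$ and using (18), we get

$$\frac{d}{d\tau}\langle U+a\rangle\le C+\Big\langle U+b|v||\mathbf n_\tau|-\frac{|\mathbf n_\tau|^2}{8z}\Big\rangle\lesssim1+\langle U+a\rangle .$$

The initial value is $O(L^{1/4})$ by (20), so Gronwall's lemma yields

$$\int_L^{2L}h\,dz\lesssim L^{1/2}.\tag{21}$$

Next introduce $M=\int_0^\tau m^2U\,d\tau'$ and $N=\int_0^\tau m^2\,s\wedge v\,d\tau'$. They satisfy $zM_z=-m^2a$ and $N_z=-m^2\,v\wedge v_z$, because in each case both sides vanish at $\tau=0$ and have the same $\tau$-derivative. As $M$ decreases in $z$, (16) and (21) show that $M\lesssim z^{-1/2}$.

Let $H$ and $\tilde N$ be the values of $m^2h$ and $N$ at the point $(z\tau_0/\tau,\tau_0)$. They are constant along the rays $z/\tau=$ const, and $H=m^2h_*+O(z^{-1/2-c})$. Define

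$$\Delta_1=M-\int_z^\infty\frac{H}{2z'}\,dz',\qquad \Delta_2=\sqrt{z/\tau}\,(N-\tilde N).$$

Then $|\Delta_1|\lesssim z^{-1/2}$ and

$$(z\partial_z+\tau\partial_\tau)\Delta_1=m^2(p-a),\qquad z\partial_z\Delta_1=\tfrac12H-m^2a,\tag{22}$$

$$(z\partial_z+\tau\partial_\tau)\Delta_2=-m^2\sqrt{z/\tau}\;v\wedge G,\qquad z\partial_z\Delta_2=\tfrac12\Delta_2-m^2j+O(\sqrt h\,|G|+z^{-1/2-c}).\tag{23}$$

At $\tau_0$ we have $\Delta_2=0$ and $\Delta_1=m^2\int_z^\infty(a-p)\,dz'/2z'$. The latter is $O(z^{-11/12})$ by (19) and (20).

*The third step is the main energy estimate.* Put $d=sKU-UKs$. Since $(1-U)KU=s\cdot Ks$, we have $|KU|\le|s|k$ and $|d|\le3Uk$. Equations (17) give

$$\tfrac12\partial_\tau|G|^2+\tfrac12\partial_zk^2=-b|G|^2+G\cdot d+(1+b\tau)\big[d\cdot v+(KU-(1+b\tau)U)_z\big].$$

The term $G\cdot d$ is too large to be estimated directly, but it is a divergence up to smaller terms:

$$\begin{aligned}G\cdot d={}&\partial_\tau\Big(\frac{a^2-p^2}2+2ap\Big)+\partial_z\Big(z\,d\cdot v-zU(a-p)+\frac{zj^2}{2\tau}\Big)\\&-d\cdot v-\frac{2ap}\tau+b(2ah+j^2).\end{aligned}$$

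To check this, expand the derivatives using (18) and the three relations

$$p_\tau=U+zU_z-KU,\qquad s\cdot d=UKU,\qquad v\cdot d_z=|v|^2KU+U\,v\cdot F-(s\wedge v)(s\wedge F).$$

We obtain the exact balance law

$$\partial_\tau\mathcal E+\partial_z\mathcal F=-b|G|^2+b\tau\,d\cdot v+\mathcal S,$$

where

$$\mathcal E=\tfrac12(|G|^2+p^2-a^2)-2ap,\qquad \mathcal S=b(2ah+j^2)-2ap/\tau,$$

$$\mathcal F=\tfrac12k^2-z\,d\cdot v+zU(a-p)-\frac{zj^2}{2\tau}-(1+b\tau)\big(KU-(1+b\tau)U\big).$$

Because $zU^2|v|^2\lesssim h^2$, the flux satisfies $\mathcal F\ge\frac14k^2-C(1+zh^2)$. Hence

$$\frac d{d\tau}\langle\mathcal E\rangle+\frac\alpha4\Big\langle\frac{k^2}z\Big\rangle\le\langle b\tau\,d\cdot v+\mathcal S\rangle+C+C\int_1^\infty z|w'|h^2dz.\tag{24}$$

The density $\mathcal E$ is not positive, and $\Delta_1$ will serve to control its negative part. Set

$$X=\langle|G|^2\rangle,\qquad Z_i=\langle z^{1/2}\Delta_i^2\rangle,\qquad P_i=\langle zh\Delta_i^2\rangle,\qquad \Pi=|G|^2+h^2+1/z.$$

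We need four relations, all valid for $\alpha=0$ as well. Substituting $m^2a=\frac12H-z\partial_z\Delta_1$ and integrating $z^2\partial_z\Delta_1^3$ by parts gives

$$\langle za\Delta_1^2\rangle\lesssim1+Z_1.\tag{25}$$

The same substitution in $\langle ah\rangle$ produces, by (18), the term $\langle z\Delta_1\,v\cdot G\rangle$. With (25) and the Cauchy–Schwarz inequality we find

$$m^2\langle ah\rangle=\tfrac12\langle Hh\rangle+O\Big(1+\langle h|\Delta_1|\rangle+\sqrt{X(1+Z_1)}\Big).\tag{26}$$

Next let $f$ be real, with $|f|\lesssim z^{-1/2}$ and $|zf_z|\lesssim\Pi^{1/2}$. Multiply (19) by $wzf^2$, integrate $r_z$ by parts, and use $|G\cdot s|\le p+C|G|^2$. This gives

$$\langle zhf^2\rangle\lesssim1+\langle zaf^2\rangle+\langle z^{1/2}|f|\,\Pi\rangle.\tag{27}$$

Finally, (22) and (19) give

$$Z_1'\lesssim1+Z_1+X+P_1+|\mathcal R|,\qquad \mathcal R=\big\langle z^{1/2}\Delta_1\,[U(p-2a)+r_z]\big\rangle.\tag{28}$$

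Now fix $\alpha>0$, so that $\langle1/z\rangle\lesssim1$, and let $Y=\langle h^2\rangle$. We have $\mathcal E\ge\frac12(|G|^2+h^2)-3ah$ and $\langle(H+|\Delta_1|)h\rangle\lesssim\sqrt Y$. Thus (26) implies

$$\tfrac14(X+Y)\le\langle\mathcal E\rangle+C(1+Z_1).$$

The right-hand side of (24) is at most $\frac\alpha8\langle k^2/z\rangle+C(1+Y)$. By (25) and (27), $P_1\lesssim1+X+Y+Z_1$. An integration by parts with (22) gives $|\mathcal R|\lesssim1+Y$. Since all initial values are bounded, we conclude that

$$X+Y+Z_1+\int_{\tau_0}^\tau\langle k^2/z\rangle\,d\tau'\lesssim1+\int_{\tau_0}^\tau(X+Y+Z_1)\,d\tau'.$$

Applying Gronwall's lemma and letting $L\to\infty$, we obtain for every $\alpha>0$

$$\sup_\tau\int_1^\infty z^{-\alpha}\big(\Pi+z^{1/2}\Delta_1^2\big)dz+\iint z^{-1-\alpha}k^2\,dz\,d\tau<\infty.\tag{29}$$

Pointwise bounds follow, since a function on $[L,2L]$ is bounded by its mean plus its total variation. By (18), $|(h^{3/2})_z|\lesssim z^{-1/2}h|G|+h^{3/2}/z$, and therefore

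$$h^{3/2}\lesssim z^{-1/2+\alpha}.\tag{30}$$

As $|A|^2\lesssim h$, this proves (7).

Both $\Delta_i$ have $L^1$ norm $O(L^{1/4+\alpha/2})$ on $[L,2L]$. For $\Delta_1$ this follows from (29). For $\Delta_2$ we integrate (23) along the rays and use (21) and (29). By (22) and (23), the functions $f=z^{-1/2}\Delta_i$ also satisfy $\|f_z\|_2^2\lesssim L^{-3+\alpha}$ on this interval. The inequality $\|f\|_\infty^3\lesssim\|f\|_1\|f_z\|_2^2+(\|f\|_1/L)^3$ then gives

$$|\Delta_1|+|\Delta_2|\lesssim z^{-7/12+\alpha}.\tag{31}$$

In particular $M=4\nu\sqrt{\tau/z}+O(z^{-1/2-c})$, which is (6).

*The fourth step sharpens this estimate by taking $\alpha=0$.* Write $f\simeq g$ if $\langle f-g\rangle$ is bounded uniformly in $L$ and $\tau$. Call a function *negligible* if it is $O(z^{-c}\Pi)$. By (29), a negligible function is $\simeq0$, and so is $f_z$ whenever $f/z$ is negligible. By (30) and (31), each factor $s$, $U$, $\sqrt h$ or $z^{1/2}\Delta_i$ is $O(z^{-c})$.

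Apply this to the $z$-derivatives of $za\,s\cdot v$ and $zp\,s\cdot v$. Using (18), (19) and $z\tau(s\cdot v)^2=2ap(2-U)-j^2$, we find $2a^2\simeq6ap-j^2\simeq2p^2$. It follows that

$$ah\simeq\tfrac12h^2,\qquad \mathcal E\simeq\tfrac12|G|^2-\tfrac14(h^2+j^2),\qquad \mathcal S\simeq\Big(b-\frac1{4\tau}\Big)(h^2+j^2).\tag{32}$$

Moreover $z^{-1/2}(p-a)\simeq0$ by (19), and $z^{-1/2}(2a-h_*)\simeq0$ by (22) and (31). Their sum gives

$$h_*h\simeq h_*^2,\qquad\text{hence}\qquad h^2\simeq h_*^2+(h-h_*)^2.\tag{33}$$

The remainder in (28) is now bounded. Indeed, an integration by parts gives

$$\mathcal R=m^2\big\langle z^{1/2}(\tfrac12h_*-a)\,s\cdot v\big\rangle+O(1).$$

Here $z^{1/2}h_*\,s\cdot v$ is a multiple of $U_z\simeq0$. Also $z^{1/2}a\,s\cdot v\simeq0$, because $\tau a\,s\cdot v=-\frac12(a^2)_z+a\,v\cdot G+a^2/z$.

Let $Z=Z_1+Z_2$. The last term of (27) is now bounded for both $f=\Delta_1$ and $f=\Delta_2$. In particular $P_1\lesssim1+Z$. In $\langle za\Delta_2^2\rangle$ we substitute for $a$ as in (25), integrate by parts and use (23), which gives

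$$P_2\lesssim1+Z+\big\langle z|\Delta_1\Delta_2|(h+\sqrt h\,|G|)\big\rangle\lesssim1+Z+\sqrt{P_1P_2}+\sqrt{P_2}.$$

The last inequality uses that $z\Delta_1^2|G|^2$ is negligible. Hence $P_2\lesssim1+Z$. The first equation of (23) gives $Z_2'\lesssim1+Z_2+\sqrt{XP_2}$, so with (28)

$$Z'\lesssim1+X+Z.\tag{34}$$

Multiplying the second equation of (23) by $wj$, integrating by parts and using (18) gives $\langle j^2\rangle\lesssim1+\sqrt{XP_2}$. We also insert (32) and (33) in (26), where the terms $\langle h_*^2\rangle$ cancel. Together these yield

$$Y_*:=\langle(h-h_*)^2+j^2\rangle\lesssim1+\sqrt{X(1+Z)}.\tag{35}$$

It remains to integrate (24) in $\tau$. The term $|d\cdot v|\lesssim\sqrt h\,(k^2/z+h^2)$ is integrable on the strip by (29) and (30). The last term of (24) is $O(1+Y_*)$, since $zh_*^2$ is bounded and $\int|w'|\,dz\le1$. After using (32) and (33), the terms $\langle h_*^2\rangle$, which diverge with $L$, cancel again because

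$$-\tfrac14\partial_\tau h_*^2=\Big(b-\frac1{4\tau}\Big)h_*^2 .$$

We are left with $X\lesssim1+Y_*+\int_{\tau_0}^\tau Y_*\,d\tau'$. With (34) and (35) this gives $X+Z\lesssim1+\int_{\tau_0}^\tau(X+Z)\,d\tau'$. So $Y_*$ is bounded independently of $L$, that is,

$$\sup_\tau\int_1^\infty\big[(h-h_*)^2+j^2\big]dz<\infty.\tag{36}$$

*The fifth step identifies the phase* at $z=L\to\infty$. Take $\zeta$ smooth with compact support in $(1/\tau_T,1/\tau_0)$, and set

$$\Psi=\zeta\Big(\frac z{L\tau}\Big)\rho^{-1/2}\sin\varphi,\qquad \mathcal L=\partial_z\partial_\tau+1-\frac{h_*}{4\tau}.$$

In the part $z\le L$ of the strip, $\Psi$ is $O(L^{-1/4})$, is supported in $z\ge L\tau_0/\tau_T$, and vanishes at $\tau=\tau_T$. Since $h_*/4\tau=2\nu/\rho m^2$, the expression for $\partial_\rho\varphi$ in (15) shows that $\mathcal L\Psi$ and $\mathcal L\sigma$ are $O(L^{-5/4})$ on this support.

We integrate the identity $\Psi\mathcal L\delta-\delta\mathcal L\Psi=(\delta_z\Psi)_\tau-(\delta\Psi_\tau)_z$ over this part of the strip. By (20) and (21),

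$$\int_{\tau_0}^{\tau_T}\delta\,\Psi_\tau\big|_{z=L}\,d\tau=-\iint\Psi\,\mathcal L(ms)\,dz\,d\tau+o(1).\tag{37}$$

In (9) write $\tau U_\tau=z\,s\cdot v-KU$, and apply (10) with $f=s$ and $g=\sqrt{z/\tau}\,v$. Then $|\xi_\pm|^2=(h\pm j)/2\tau+O(h^2)$, whence

$$\mathcal L(ms)=\tfrac32m\sum_\pm\xi_\pm^2\bar\xi_\mp+O\Big(\sqrt h\,\big(|h-h_*|+|j|\big)\Big)+O(h^2+k^2/z).$$

The first error contributes $o(1)$ to (37), by the Cauchy–Schwarz inequality, (21), (36) and dominated convergence in $\tau$. The second contributes $O(L^{-1/4+\alpha})$ by (29).

The remaining terms oscillate in $z$. Indeed, (8) and the definition of $G$ give

$$\partial_z\xi_\pm=\pm i\sqrt{\tau/z}\;\xi_\pm+O(z^{-1/2}\Pi^{1/2}).$$

After splitting $\sin\varphi$ into exponentials, $\Psi\xi_\pm^2\bar\xi_\mp$ is therefore a sum of terms $f$ such that

$$(\sqrt z\,f)_z=il\sqrt\tau\,f+O(L^{-1/4}\Pi),\qquad l\in\{\pm2,\pm4\}.$$

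By (29) and (30), $\int f\,dz=O(L^{-1/4+\alpha})$. Thus both sides of (37) tend to zero.

At $z=L$ we have $\Psi_\tau=\zeta(1/\tau)\sqrt{L/\tau}\,\rho^{-1/2}\cos\varphi+O(L^{-1/4})$. By (6), $L^{1/4}\delta$ is bounded in $L^2(d\tau)$. Since $\zeta(1/\tau)/\sqrt\tau$ can approximate $1$ in that space, it follows that $\int_{\tau_0}^{\tau_T}\delta\,\bar\sigma\,d\tau=o(L^{-1/2})$.

On the other hand, the integrals of $m^2|s|^2$ and of $|\sigma|^2$ over $[\tau_0,\tau_T]$ both equal

$$8\nu\big(\sqrt{\tau_T}-\sqrt{\tau_0}\big)L^{-1/2}+o(L^{-1/2}),$$

the first by (6) and (7), and the second by direct integration. Consequently $\int_{\tau_0}^{\tau_T}|\delta|^2d\tau=o(L^{-1/2})$. With (16), this gives the bound on the first integral in (5). The bound on the second follows from $|A|^2=|A\bar B|^2/I+IU^2/4$, because $\int U^2d\tau=o(z^{-1/2})$ by (6), (7) and (16). The theorem is proved. ∎

Formula (4) has a simple reading. At long distance, the remaining pump is a ringing emitted by the pulse front, which travels along the rays $z/\tau=$ const. Dephasing reduces its amplitude by $e^{-\gamma t}$. It therefore reduces the nonlinear frequency shift by $e^{-2\gamma t}$, and the accumulated difference is the integral in $\varphi$. For a flat pulse this integral behaves as $\nu\ln(2\gamma t)$ when $\gamma t$ is large. The phase-flipped input of [4] has $\Lambda\approx10$, hence $\nu\approx0.73$, so the correction is of order one. The phase flip itself leaves no trace in (4).

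The theorem holds for a fixed pulse as $z\to\infty$, and its constants depend on the input and on $\gamma T$. It does not give the distance at which a spike disappears, so it is compatible with a spike that persists over the whole length of an experimental cell. It does not cover a broadened line or a seed with $B_1(0)=0$.

To summarize, the following has been proved for the sharp-line SRS equations at any damping rate:

1 - An explicit formula, (4) and (5), for the output of a long cell. It depends on the input only through the total intensity and the pump-to-seed ratio at the front, and it extends the self-similar asymptotics of [9,10] beyond the integrable case.

2 - The depletion law which results from (5):
$$\lim_{z\to\infty}\sqrt z\int_0^T|A|^2dt=\frac{\ln(1+\Lambda^2)}{2\pi}\int_0^T\frac{I(t)\,e^{-2\gamma t}}{\sqrt{\tau(t)}}\,dt.$$

3 - The uniform bound (7), by which no spike, however narrow, remains in the interval $[t_1,T]$ at long distance.
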